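\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Bounded perturbations via corners]{Bounded perturbations of the
Weyl relations via corners of selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gerhold and Shalit that selfadjoint
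operators satisfying the Weyl relations with a nonsingular matrix $\Theta$
can, after infinite ampliation, be made to satisfy the relations with any
other antisymmetric matrix $\Theta'$ by perturbations of norm at most
$\frac{5}{\sqrt2}\|\Theta-\Theta'\|^{1/2}$. The proof works directly with the
generators. Apart from the Stone--von Neumann theorem, it consists of
differentiating a Gaussian, deleting the off-diagonal entries of a
$2\times2$ operator matrix, and rearranging a direct sum. It also lowers the
constant to $\frac{3}{\sqrt2}$ and improves the general perturbation theorem
for unitary groups at finite dilation distance.
\end{abstract}

\maketitle

\section{Corners of generators and perturbations of ampliations}

Haagerup and R{\o}rdam discovered that position and momentum, taken with
infinite multiplicity, lie at bounded distance from two strongly commuting
selfadjoint operators \cite[Theorem 3.1]{HR95}. Gao extended this to $d$
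operators, with a constant that grows with $d$ \cite{Gao18}. Gerhold and Shalit
then obtained a bound independent of $d$ \cite[Theorem 2.4]{GS23}, building on
dilation methods from \cite{GS20,GPSS21}. The purpose of this note is to give
a simpler proof of their theorem.

We keep the plan of \cite{GS23}, which is to dilate in both directions and let
infinite multiplicity absorb what is left over. The simplification comes from
applying it to the generators instead of the unitary groups. Deleting the
off-diagonal blocks of a unitary group destroys the group law, so in
\cite{GS23} time-dependent errors are followed through a sequence of
conjugations, a second order term is removed, and the generators and their
domains are recovered at the end. Deleting bounded off-diagonal blocks of a
selfadjoint operator leaves a selfadjoint operator with the same domain, and
none of these steps is needed. The main result, Theorem \ref{thm:main}, uses
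only Lemmas \ref{lem:cut}, \ref{lem:absorb} and \ref{lem:gauss} and the
Stone--von Neumann theorem.

All Hilbert spaces are separable. By a \emph{tuple} we mean a $d$-tuple
$A=(A_1,\ldots,A_d)$ of possibly unbounded selfadjoint operators in one Hilbert
space. Sums and direct sums are taken entrywise, and
$A^\infty=A\otimes1_{\ell^2(\bN)}=A\oplus A\oplus\cdots$ is the infinite
ampliation. We use Stone's theorem \cite[Theorem 10.15]{HallBook}, and the
fact that adding a bounded selfadjoint operator preserves selfadjointness,
without further mention.

\begin{definition}
For tuples $A,B$ and $\eps\geq0$ we write $A\sim_\eps B$ if $A^\infty+E$ is
unitarily equivalent to $B^\infty$ for some tuple $E$ of bounded selfadjoint
operators with $\|E_k\|\leq\eps$ for all $k$.
\end{definition}

Three rules are immediate from the definition.
\begin{enumerate}
\item The relation $\sim_\eps$ is symmetric, and $A\sim_\eps B\sim_\eta C$
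implies $A\sim_{\eps+\eta}C$.
\item If $A\sim_\eps B$ and $A'\sim_\eps B'$, then
$A\oplus A'\sim_\eps B\oplus B'$.
\item Permuting or repeating direct summands does not change a tuple up to
$\sim_0$.
\end{enumerate}

\begin{definition}
A tuple $A$ in $\cH$ is an \emph{$\eps$-corner} of a tuple $B$ in $\cK$ if
$\cH$ can be isometrically identified with a subspace of $\cK$ so that, for
all $k$ and all $h\in\dom A_k$,
\[
h\in\dom B_k,\qquad B_kh-A_kh\perp\cH,\qquad \|B_kh-A_kh\|\leq\eps\|h\|.
\]
\end{definition}

A bounded perturbation turns a corner into a direct summand.

\begin{lemma}\label{lem:cut}
If $A$ is an $\eps$-corner of $B$, then $B\sim_\eps A\oplus Z$ for some
tuple $Z$.
\end{lemma}

\begin{proof}
The map $h\mapsto B_kh-A_kh$ extends from $\dom A_k$ to an operator
$D_k\colon\cH\to\cH^\perp$ of norm at most $\eps$. On
$\cK=\cH\oplus\cH^\perp$ put
\[
E_k=\begin{pmatrix}0&D_k^*\\ D_k&0\end{pmatrix},\qquad T_k=B_k-E_k.
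\]
Then $\|E_k\|\leq\eps$, and $T_k$ is selfadjoint and agrees with $A_k$ on
$\dom A_k$. Since $A_k\pm i$ maps $\dom A_k$ onto $\cH$, we get
$(T_k\pm i)^{-1}|_\cH=(A_k\pm i)^{-1}$. The two resolvents $(T_k\pm i)^{-1}$
are adjoint to each other, so $\cH$ reduces them. Hence $T_k=A_k\oplus Z_k$
with $Z_k$ selfadjoint in $\cH^\perp$.
\end{proof}

The next lemma is Pe{\l}czy\'nski's decomposition trick \cite{Pel60}, with the
errors counted.\footnote{The idea of using absorption of direct summands in
this circle of problems is taken from \cite[Theorem 2.6]{GPSS21} and
\cite[Theorem 1.4]{GS23}; see also \cite[Section 2]{GS24}. The last two
arguments accumulate five errors where we have three.}

\begin{lemma}\label{lem:absorb}
If $A\sim_\eps B\oplus Y$ and $B\sim_\eps A\oplus Z$, then $A\sim_{3\eps}B$.
\end{lemma}

\begin{proof}
By the three rules above,
\[
A\;\sim_\eps\;B\oplus Y\;\sim_0\;B\oplus(B\oplus Y)
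\;\sim_\eps\;(A\oplus Z)\oplus A\;\sim_0\;A\oplus Z\;\sim_\eps\;B.\qedhere
\]
\end{proof}

The rest of this section is not used in Section \ref{sec:weyl}. It shows that
the two lemmas also give the general perturbation theorem
\cite[Theorem 1.7]{GS23}. Following that paper, call two $d$-tuples of strongly
continuous unitary groups equivalent if their infinite ampliations are
unitarily equivalent. For $c>0$, write $u\prec_cv$ if $u$ and $v$ are
equivalent to $U$ on $\cH$ and $V$ on $\cK\supseteq\cH$, respectively, where
\begin{equation}\label{eq:dilation}
U_k(t)=C(t)P_\cH V_k(t)|_\cH
\end{equation}
for all $k$ and all $t$ near $0$, with real numbers $C(t)\leq e^{ct^2}$. The
\emph{dilation distance} $d_{\mathrm D}(u,v)$ is the infimum of all $c$ for
which both $u\prec_cv$ and $v\prec_cu$.

\begin{theorem}\label{thm:dilation}
Let $u,v$ be $d$-tuples of unitary groups with generators $A,B$. Then
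$A\sim_{3\sqrt{2c}}B$ for every $c>d_{\mathrm D}(u,v)$. In particular, if
$0<\delta<\infty$ and $d_{\mathrm D}(u,v)\leq\delta$, then
$A\sim_{5\sqrt{2\delta}}B$.
\end{theorem}

\begin{proof}
Put $\eps=\sqrt{2c}$. By Lemmas \ref{lem:cut} and \ref{lem:absorb} and
symmetry, it suffices to show that \eqref{eq:dilation} makes the generator
$A'$ of $U$ an $\eps$-corner of the generator $B'$ of $V$. We may assume
$\cH\neq0$. By strong continuity $C(t)\to1$ as $t\to0$, and taking norms gives
$|C(t)|\geq1$. Thus $0\leq1-C(t)^{-1}\leq ct^2$ near $0$, and for $h\in\cH$
the vector $r(t)=V_k(t)h-U_k(t)h$ satisfies
\[
\|r(t)\|^2=2\bigl(1-C(t)^{-1}\bigr)\|h\|^2\leq\eps^2t^2\|h\|^2,
\qquad \|P_\cH r(t)\|\leq ct^2\|h\|.
\]
Let $h\in\dom A'_k$ and $f\in\dom B'_k$. As in \cite[Proposition 2.3]{Gao18},
differentiating $\langle r(t),f\rangle$ at $0$ gives
$|\langle h,B'_kf\rangle-\langle A'_kh,f\rangle|\leq\eps\|h\|\|f\|$. Since
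$B'_k$ is selfadjoint, $h\in\dom B'_k$ and $\|B'_kh-A'_kh\|\leq\eps\|h\|$.
The second estimate shows that $r'(0)=i(B'_kh-A'_kh)$ is orthogonal to $\cH$.
For the last assertion take $c=25\delta/9$.
\end{proof}

\begin{remark}
The wording of \cite[Theorem 1.7]{GS23} allows $\delta=0$, but this value has
to be excluded. Let $v$ be the translation group on $L^2(\bR)$, and let
$u(t)=\operatorname{diag}(e^{iqt})$ on $\ell^2(\bQ)$. These groups are not
equivalent, since only $u$ has eigenvectors. We claim that
$d_{\mathrm D}(u,v)=0$.

Given $c>0$, choose a real unit vector $g\in C_c^\infty(\bR)$ with
$\|g'\|_2^2<2c$. Near $0$ we have
$\varphi(t):=\langle v(t)g,g\rangle\geq1-\frac12t^2\|g'\|_2^2\geq e^{-ct^2}$.
The group $u\otimes v$ is equivalent to $v$ and compresses to $\varphi u$ on
$\ell^2(\bQ)\otimes g$, so $u\prec_cv$. Next choose $n\in\bN$ with
$\operatorname{supp}g\subset(-\pi n,\pi n)$, and let $\tau$ be the translation
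group on $\cK=L^2(\bR/2\pi n\bZ)$. Define
$X\colon L^2(\bR)\to L^2(\bR;\cK)$ by letting $(Xf)(y)$ be the periodization
of $x\mapsto f(x)g(x-y)$. For small $t$, this function and its translate by
$t$ are both supported in $(y-\pi n,y+\pi n)$, so integration over $y$ gives
$X^*(1\otimes\tau(t))X=\varphi(t)v(t)$. In particular, $X$ is an isometry. As
$\tau$ is diagonal with rational frequencies, $1\otimes\tau$ is a direct
summand of $u^\infty$, and $v\prec_cu$.
\end{remark}

\section{Bounded perturbation of the Weyl relations}\label{sec:weyl}

The Heisenberg relation $[P_1,P_2]=-iI$ is understood in its Weyl form, as an
identity between the groups $e^{isP_1}$ and $e^{itP_2}$. For $d$ operators we
use the sign convention of \cite{GS23}.

\begin{definition}
Let $\Theta=(\theta_{k,\ell})$ be a real antisymmetric $d\times d$ matrix. A
tuple $A$, or equally the tuple of groups $u_k(t)=e^{itA_k}$, is
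\emph{$\Theta$-commuting} if
\[
u_\ell(s)u_k(t)=e^{i\theta_{k,\ell}st}u_k(t)u_\ell(s),
\qquad k,\ell=1,\ldots,d,\quad s,t\in\bR.
\]
\end{definition}

The Stone--von Neumann theorem says that for nonsingular $\Theta$ there is, up
to unitary equivalence, just one irreducible $\Theta$-commuting tuple, and that
every $\Theta$-commuting tuple is a direct sum of copies of it.\footnote{See
\cite[Theorem 14.8]{HallBook} for the standard symplectic matrix. The general
case follows by a linear change of variables \cite[Proposition 3.1]{Gao18}.}
For such $\Theta$, any two $\Theta$-commuting tuples $P,P'$ in nonzero spaces
therefore satisfy $P\sim_0P'$.

For a real antisymmetric matrix $\Gamma=(\gamma_{k,\ell})$, we denote the
largest Euclidean length of a row by
\[
\|\Gamma\|_{\mathrm r}=\max_k\Bigl(\sum_\ell\gamma_{k,\ell}^2\Bigr)^{1/2}
\leq\|\Gamma\|.
\]
To change the commutation matrix, we tensor with the familiar magnetic
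translations on $L^2(\bR^d)$.\footnote{The Gaussian below plays the part of
the Fock vacuum in \cite{GS20,GPSS21,GS23}. The computation replaces the use of
Weyl operators on Fock space and of the vectors constructed in
\cite[Lemmas 5.2 and 5.3]{GPSS21}.}

\begin{lemma}\label{lem:gauss}
Let $\Theta,\Theta'$ be real antisymmetric $d\times d$ matrices and let
$\gamma=\|\Theta-\Theta'\|_{\mathrm r}$. Every $\Theta$-commuting tuple $A$ is
a $\sqrt{\gamma/2}$-corner of a $\Theta'$-commuting tuple $B$.
\end{lemma}

\begin{proof}
If $\gamma=0$, take $B=A$. Otherwise put $\Gamma=\Theta'-\Theta$ and define
\[
(w_k(t)f)(x)=e^{it(\Gamma x)_k/2}f(x+te_k),\qquad f\in L^2(\bR^d).
\]
Since $(\Gamma x)_k$ does not depend on $x_k$, each $w_k$ is a strongly
continuous unitary group. Moreover,
\[
w_\ell(s)w_k(t)=e^{ist(\gamma_{k,\ell}-\gamma_{\ell,k})/2}\,w_k(t)w_\ell(s),
\]
so $w$ is $\Gamma$-commuting. If $A$ acts in $\cH$, the generators $B_k$ of
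the groups $e^{itA_k}\otimes w_k(t)$ thus form a $\Theta'$-commuting tuple in
$\cH\otimes L^2(\bR^d)$.

Let $g(x)=(\gamma/2\pi)^{d/4}e^{-\gamma|x|^2/4}$, so that $g^2$ is the joint
density of $d$ independent centered normal variables of variance $1/\gamma$.
Identify $\cH$ with $\cH\otimes g$. For $h\in\dom A_k$, the curve
$e^{itA_k}h\otimes w_k(t)g$ is differentiable in norm. Hence
$h\otimes g\in\dom B_k$, and the product rule gives
\[
B_k(h\otimes g)-A_kh\otimes g=h\otimes g_k,\qquad
g_k(x)=\tfrac12\bigl((\Gamma x)_k+i\gamma x_k\bigr)g(x).
\]
The function $g_k$ is odd, hence orthogonal to $g$, and
\[
\|g_k\|^2=\frac1{4\gamma}\Bigl(\sum_\ell\gamma_{k,\ell}^2+\gamma^2\Bigr)
\leq\frac\gamma2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Theta,\Theta'$ be real antisymmetric $d\times d$ matrices with $\Theta$
nonsingular, and let $P$ be a $\Theta$-commuting tuple in $\cH$. Then there is
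a $\Theta'$-commuting tuple $Q$ in $\cH\otimes\ell^2(\bN)$ such that
$\dom Q_k=\dom P_k^\infty$ and
\[
\|P_k^\infty-Q_k\|\leq\tfrac3{\sqrt2}\,\|\Theta-\Theta'\|_{\mathrm r}^{1/2}
\leq\tfrac3{\sqrt2}\,\|\Theta-\Theta'\|^{1/2}
\]
for $k=1,\ldots,d$. When $P$ has infinite multiplicity, the same holds in
$\cH$ with $P$ in place of $P^\infty$.
\end{theorem}

\begin{proof}
We may assume $\cH\neq0$. Put
$\eps=(\|\Theta-\Theta'\|_{\mathrm r}/2)^{1/2}$. By Lemma \ref{lem:gauss}, $P$
is an $\eps$-corner of a $\Theta'$-commuting tuple $B$, which in turn is an
$\eps$-corner of a $\Theta$-commuting tuple $P'$. Lemma \ref{lem:cut} and the
Stone--von Neumann theorem give
\[
B\sim_\eps P\oplus Z\qquad\text{and}\qquad P\sim_0P'\sim_\eps B\oplus Y
\]
for some tuples $Y,Z$. By Lemma \ref{lem:absorb}, $P\sim_{3\eps}B$. This means
that some $Q=P^\infty+E$ with $\|E_k\|\leq3\eps$ is unitarily equivalent to
$B^\infty$, and hence $\Theta'$-commuting. The last assertion holds because a
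tuple of infinite multiplicity is unitarily equivalent to its infinite
ampliation.
\end{proof}

Theorem \ref{thm:main} contains \cite[Theorem 2.4]{GS23}, which has the same
hypotheses and the bound $\frac5{\sqrt2}\|\Theta-\Theta'\|^{1/2}$. The row norm
also gives better growth in $d$ for entrywise estimates. With
$m=\max_{k,\ell}|\theta_{k,\ell}-\theta'_{k,\ell}|$ we have
$\|\Theta-\Theta'\|_{\mathrm r}\leq\sqrt{d-1}\,m$, so
\[
\max_k\|P_k^\infty-Q_k\|\leq\tfrac3{\sqrt2}\,(d-1)^{1/4}\,m^{1/2}.
\]
The corresponding coefficient of $m^{1/2}$ is $9(d-1)$ in
\cite[Theorem 3.2]{Gao18} and $3\sqrt d$ in \cite{GS23}.

For position and momentum, with $\Theta'=0$, we obtain
\cite[Theorem 3.1]{HR95} with the constant $3/\sqrt2\approx2.12$, compared with
$9$ there and $5/\sqrt2\approx3.54$ in \cite{GS23}. This is within a factor of
$3$ of the best possible constant. Indeed, suppose that $Q_1,Q_2$ commute
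strongly and $\|P_k^\infty-Q_k\|\leq c$. For $\lambda$ in their joint spectrum
there are unit vectors $h_n\in\dom Q_1\cap\dom Q_2$ with
$(Q_k-\lambda_k)h_n\to0$, and the uncertainty inequality
\[
\|(P_1^\infty-\lambda_1)h_n\|\,\|(P_2^\infty-\lambda_2)h_n\|\geq\tfrac12
\]
forces $c\geq1/\sqrt2$. We do not know the optimal value.

\end{document}
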